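\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\Nm}{{\rm N}}
\newcommand{\ra}{\rightarrow}
\newcommand{\tM}{\widetilde M}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\mm}{\mathfrak m}

\title[Zarhin's trick for $K3$ surfaces of every degree]{O'Grady's tenfolds and Zarhin's trick for $K3$ surfaces of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

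\begin{document}

\begin{abstract}
We prove a geometric form of Zarhin's trick for all $K3$ surfaces, with no condition on the degree or the characteristic. After a field extension of bounded degree, we attach to a $K3$ surface $X$ a product $Z$ of two O'Grady tenfolds, with a big line bundle of absolutely bounded degree, such that $H^2(X)$ is a direct summand of $H^2(Z)$. Over $\C$, a birational model of $Z$ has a polarization of absolutely bounded degree.

We show that $Z$ can be replaced neither by one irreducible symplectic variety with $b_2\leq 24$ nor by a product of such varieties with $b_2\leq 23$. Along the way, we prove that O'Grady's resolution is smooth in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Zarhin's trick \cite{Za} makes every abelian variety $A$ a direct factor of a principally polarized one, namely $(A\times\widehat A)^4$. Charles \cite[Theorem 1.1]{Ch} found an analogue for $K3$ surfaces and used it to prove the Tate conjecture. Given $d$, he produces an integer $r$ such that, if $m$ satisfies certain congruence and quadratic residue conditions, every $K3$ surface of degree $2md$ has a four-dimensional moduli space of sheaves carrying a big line bundle of self-intersection $r$. The integer $r$ depends on $d$, and the admissible $m$ have density zero.

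She \cite{Sh} and Orr--Skorobogatov \cite{OS} removed the restriction on the degree at the level of periods, by mapping all the moduli spaces of polarized $K3$ surfaces to one orthogonal Shimura variety; see also \cite{OSZ, FLTZ}. As Orr and Skorobogatov point out, this Shimura variety, unlike that of Charles, does not appear to be a moduli space of geometric objects.

We give a geometric construction that works in all degrees. It uses O'Grady's resolution $\tM(Y)$ of the moduli space of semistable sheaves with Mukai vector $(2,0,-2)$ on a $K3$ surface $Y$, taken with respect to a general polarization (Definition \ref{def:general}). We prove in Section 2 that $\tM(Y)$ is a smooth projective tenfold over any field. For a line bundle $L$ on it, we define $q(L)$ by
$$c_1(L)^{10}=945\,q(L)^5.$$
Over $\C$, this is the Beauville--Bogomolov form.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $X$ be a $K3$ surface over a field $k$. After replacing $k$ by a separable extension of degree at most $c$, there are two $K3$ surfaces $Y_1$ and $Y_2$, both moduli spaces of stable sheaves on $X$, such that $Z=\tM(Y_1)\times\tM(Y_2)$ satisfies the following.
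\begin{enumerate}[(i)]
\item There are big line bundles $L_i$ on $\tM(Y_i)_{\overline k}$, with $L_i^{\otimes 2}$ defined over $k$, such that
$$q(L_1)\in\{2,6\}\quad\text{and}\quad q(L_2)\in\{4,12\}.$$
\item For every prime $\ell$ invertible in $k$, the Galois module $H^2(X_{\overline k},\Z_\ell(1))$ is a direct summand of $H^2(Z_{\overline k},\Z_\ell(1))$. If $k=\C$, the integral Hodge structure $H^2(X,\Z)$ is a direct summand of $H^2(Z,\Z)$.
\end{enumerate}
\end{theorem}

Property (ii) corresponds to the fact that $A$ is a direct factor of $(A\times\widehat A)^4$. For most degrees, the tenfold attached to $X$ itself already has a big line bundle of low degree.

\begin{theorem}\label{thm:single}
Let $(X,H)$ be a polarized $K3$ surface of degree $2d$ over a field $k$, and assume that $X$ has a general polarization. Let $e=1$ if $d$ is prime to $3$, or let $e$ be any prime number congruent to $2$ modulo $3$ that does not divide $d$. Then $\tM(X)_{\overline k}$ carries a big line bundle $L$ with $q(L)=2e$, and $L^{\otimes 2}$ is defined over $k$.

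In particular, one can always achieve $0<q(L)=O(\log 2d)$. This order of growth is optimal.
\end{theorem}

Over the complex numbers, we also obtain polarizations.

\begin{theorem}\label{thm:ample}
There are an absolute constant $c'$ and a finite set $\mathcal E$ of lattices such that, if $k=\C$ in Theorem \ref{thm:main}, each $\tM(Y_i)$ is birational to an irreducible holomorphic symplectic variety with an ample line bundle $L_i'$ satisfying $q(L_i')\leq c'$. If $NS(Y_i)\notin\mathcal E$, one can take $q(L_i')=q(L_i)$.
\end{theorem}

Birational irreducible holomorphic symplectic varieties have the same $H^2$. So the second cohomology groups of all complex projective $K3$ surfaces are direct summands of those of the members of one bounded family of smooth symplectic varieties of dimension $20$.

One would like to use a single irreducible variety, or to keep the moduli spaces of \cite{Ch}. The next result shows that neither is possible with the known deformation types, all of which have $b_2\leq 24$. We write $T(M)$ for the transcendental lattice of $M$. If $H^2(X,\Z)$ is a direct summand of $H^2(Z,\Z)$, then $T(X)$ is a direct summand of the Hodge structure $T(Z)$.

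\begin{theorem}\label{thm:optimal}
Fix $n$ and $r$. Let $\mathcal B$ be the class of complex irreducible holomorphic symplectic varieties $M$ of dimension at most $2n$ having a line bundle $L$ with $q(L)>0$ and $c_1(L)^{\dim M}\leq r$. Let $X$ be a very general primitively polarized complex $K3$ surface of degree $2d$.
\begin{enumerate}[(i)]
\item There is an integer $N=N(n,r)>0$ such that, if $N$ divides $d$, then $T(X)$ is not a direct summand of $T(M)$ for any $M\in\mathcal B$ with $b_2(M)\leq 24$.
\item For $d$ outside a set of density zero, $T(X)$ is not a direct summand of any finite sum $\bigoplus T(M_i)$ with $M_i\in\mathcal B$ and $b_2(M_i)\leq 23$.
\item Let $d=90$, and let $Y_1,\ldots,Y_s$ be $K3$ surfaces such that each $T(Y_i)_\Q$ is Hodge isometric to $T(X)_\Q$. If $T(X)$ is a direct summand of $\bigoplus T(\tM(Y_i))$, then one of the $\tM(Y_i)$ has no line bundle with $0<q(L)<12$.
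\end{enumerate}
\end{theorem}

Part (ii) shows that, for fixed $r$, Charles's theorem cannot hold on a set of degrees of positive density. Part (iii) shows that the constant $12$ in Theorem \ref{thm:main} is sharp.

Two limitations remain. In positive characteristic our line bundles are big, as in \cite{Ch}, and we do not prove the analogue of Theorem \ref{thm:ample}. Also, Theorem \ref{thm:main} requires a bounded extension of the base field, which we use to find general polarizations.

\bigskip

The reason for using the tenfold is that its N\'eron--Severi lattice contains $\langle 2d\rangle\oplus A_2(-1)$. This ternary lattice represents a small positive integer as soon as the valuation of $d$ at \emph{one} suitable prime is small. The surface $Y_1$ lowers the valuation at $3$, and $Y_2$ lowers it at $2$. Each of them loses information about $X$ at only one prime, so together they lose none.

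Over $\C$, the tenfold is due to O'Grady \cite{OG}, and its description as a blow-up to Lehn and Sorger \cite{LS}. Fu, Li and Zou \cite{FLZ} adapted the argument of \cite{LS} to the six-dimensional example in odd characteristic, and the tenfold of an ordinary $K3$ surface in characteristic $p>11$ appears in \cite{FHL}. Our proof of smoothness is different, and covers characteristic $2$ and mixed characteristic. It borrows from Seshadri \cite{Se} the idea of desingularizing by means of degenerate quaternion algebras; see \cite{Ba} for a characteristic-free treatment in the case of curves.

Section 2 constructs the tenfold and describes its line bundles. Section 3 proves Theorems \ref{thm:main} and \ref{thm:ample} and the existence part of Theorem \ref{thm:single}. Section 4 contains the optimality statements.

\subsection{Preliminary results}

We use the following lifting theorem; see \cite[Proposition 1.5]{Ch} and \cite[Proposition A.1]{LO}.

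\begin{proposition}\label{prop:lift}
A $K3$ surface over an algebraically closed field $\kappa$ of positive characteristic, together with an ample line bundle and one further line bundle, lifts to a complete discrete valuation ring of characteristic zero with residue field $\kappa$.
\end{proposition}

\begin{definition}\label{def:general}
A polarization $A$ of a $K3$ surface $X$ over $k$ is \emph{general} if there is no nonzero $D\in\Pic(X_{\overline k})$ with $D.A=0$ and $D^2\geq -16$.
\end{definition}

This is the usual genericity condition for the Mukai vector $(2,0,-2)$. It excludes a locally finite family of hyperplanes in the ample cone, so general polarizations exist whenever $\Pic(X)=\Pic(X_{\overline k})$.

\begin{lemma}\label{lem:extension}
The equality $\Pic(X)=\Pic(X_{\overline k})$ holds after a separable extension of $k$ of absolutely bounded degree.
\end{lemma}

\begin{proof}
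The Picard scheme of $X$ is \'etale, and the Galois group acts on it through a finite subgroup of $GL_{22}(\Z)$. Such a subgroup has bounded order, so we may assume that the action is trivial. The obstruction to descending a line bundle is then a class in ${\rm Br}(k)$ that is split by the residue field of every closed point of $X$. Since $c_2(X)$ has degree $24$, this class has index dividing $24$. It remains to split at most $22$ such classes.
\end{proof}

\section{O'Grady's tenfold in arbitrary characteristic}

\subsection{The moduli space and its resolution}

Let $W$ be a field, or a complete discrete valuation ring with algebraically closed residue field. Let $X$ be a smooth projective $K3$ surface over $W$, with a polarization $A$ that is general on each fiber. Let $M$ be the moduli space of $A$-semistable sheaves of rank $2$ with $c_1=0$ and $c_2=4$. By \cite{La}, it is projective over $W$, and it is a good quotient of an open subset of a Quot scheme. The stable locus $M^s$ commutes with base change, and is smooth of relative dimension $10$ by \cite{Mu84}.

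Let $\Sigma=M\setminus M^s$, with its reduced structure. A Jordan--H\"older factor of a strictly semistable sheaf is a twist of an ideal sheaf of points by a line bundle $D$ with $D.A=0$ and $D^2\geq-4$. So $D$ is trivial. The geometric points of $\Sigma$ are therefore the sums $F\oplus F'$ of two ideal sheaves of colength $2$.

We define $\tM=\tM(X)$ as the normalization of the closure of $M^s$ in the blow-up of $M$ along $\Sigma$.

\begin{theorem}\label{thm:smooth}
The scheme $\tM$ is smooth and projective over $W$, and its formation commutes with passage to geometric fibers. The complement of $M^s$ is a relative Cartier divisor $\tS$ with geometrically normal fibers.
\end{theorem}

The proof takes up the next three subsections. We fix a closed point $m$ of $\Sigma$ and work near it. If $W$ is a field, we may assume that it is separably closed. Let $\kappa$ be an algebraic closure of the residue field of $W$, and let $F\oplus F'$ be the sheaf on $X_\kappa$ corresponding to $m$.

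\subsection{From sheaves to matrices}

Let $\mathcal O(1)$ be a very ample power of $A$. Choose $n'\gg n\gg0$, and consider the Kronecker module
\begin{equation}\label{eq:kronecker}
H^0(E(n))\otimes H^0(\mathcal O(n'-n))\ra H^0(E(n'))
\end{equation}
of a sheaf $E$. By \cite[Theorems 3.4 and 4.1]{AK}, on each geometric fiber of $X$, this functor is fully faithful on $n$-regular sheaves and sends the stable sheaves of $M$ to stable Kronecker modules. All the semistable sheaves of $M$, and their Jordan--H\"older factors, are $n$-regular.

Let $h=h^0(F(n))$ and $h'=h^0(F(n'))$. Choose sections $P_1,\ldots,P_h$, $P'_1,\ldots,P'_h$ and $P''_1,\ldots,P''_{h'}$ of $X\ra\Spec W$, and trivialize $\mathcal O(1)$ along them. Put $V(E)=P_1^*E$, and consider the evaluation maps
$$H^0(E(n))\ra\bigoplus P_i^*E,\qquad H^0(E(n))\ra\bigoplus P_i'^*E,\qquad H^0(E(n'))\ra\bigoplus P_j''^*E.$$
When the first one is bijective, it embeds $V(E)$ in $H^0(E(n))$, and evaluation gives maps $V(E)\ra P_i'^*E$ and $V(E)\ra P_j''^*E$.

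We take the sections general, and away from the points where $F$ or $F'$ is not locally free. All these maps are then bijective for $E=F$ and $E=F'$, and hence for iterated extensions of $F$ and $F'$. Local freeness along the sections and bijectivity are open conditions in families. Since $M$ is a good quotient, they hold for all semistable sheaves over some affine neighborhood $M_0$ of $m$, and for their Jordan--H\"older factors.

For all these sheaves, we get functorial isomorphisms $H^0(E(n))\simeq V(E)^h$ and $H^0(E(n'))\simeq V(E)^{h'}$. After choosing a basis of $H^0(\mathcal O(n'-n))$, the map (\ref{eq:kronecker}) becomes a list of matrices whose entries $g_1,\ldots,g_N$ are functorial endomorphisms of $V(E)$. Thus $V(E)$ is a module over the free associative algebra
$$B=W\langle g_1,\ldots,g_N\rangle.$$

\begin{lemma}\label{lem:faithful}
On a geometric fiber of $X$, the functor $V$ to $B$-modules is exact and fully faithful on the iterated extensions of the stable sheaves occurring in the points of $M_0$. If $E$ is a semistable sheaf in $M_0$, then $V(E)$ is simple if and only if $E$ is stable.
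\end{lemma}

\begin{proof}
Exactness is clear. A morphism of $B$-modules induces a morphism of Kronecker modules, which comes from a unique morphism of sheaves. By functoriality of the identifications above, this morphism induces the original one.

A one-dimensional submodule of $V(E)$ gives a Kronecker submodule of dimension vector $(h,h')$, which is impossible if $E$ is stable. If $E$ is not stable, a Jordan--H\"older filtration gives such a submodule.
\end{proof}

\subsection{A family of quaternion algebras}

For four $2\times2$ matrices, let $|u_1,u_2,u_3,u_4|$ be their determinant as vectors in the four-dimensional space of matrices. We fix its sign so that
\begin{equation}\label{eq:trace}
|1,a,b,c|=\tr([a,b]c).
\end{equation}
This identity holds over $\Z$: both sides are alternating and trilinear on matrices modulo scalars, and they agree on elementary matrices. We write $\nr$ for the determinant of a $2\times 2$ matrix.

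For elements of $B$ acting on $V(E)$, the quantities $\tr(u)$, $\nr(u)$ and $|u_1,u_2,u_3,u_4|$ are invariant under conjugation. They are therefore functions on $M_0$. Let $I$ be the ideal generated by all the $|u_1,u_2,u_3,u_4|$. By Lemma \ref{lem:faithful} and Burnside's theorem, its zero set is $\Sigma\cap M_0$.

Let $\tM_0$ be the scheme-theoretic closure of $M^s\cap M_0$ in the blow-up of $M_0$ along $I$. It is reduced and flat over $W$, and its formation commutes with field extensions. To study its local rings, we may thus assume that the residue field of $W$ is $\kappa$.

Let $z$ be a closed point of $\tM_0$ over $m$. Let $U$ be an affine neighborhood of $z$ on which one element $\Delta=|u_1,u_2,u_3,u_4|$ generates the inverse image of $I$. It is a non-zero-divisor. On $U\cap M^s$, the algebras $\End(V(E))$ form an Azumaya algebra. By Cramer's rule, the $\mathcal O(U)$-span of the image of $B$ in this algebra is free, with basis $u_1,\ldots,u_4$. We call it $Q$. It is an $\mathcal O(U)$-algebra with a trace and a norm that satisfy the identities of $2\times2$ matrices.

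Let $C\subset\mathcal O(U)$ be the $W$-algebra generated by the traces and norms of the elements of $B$, and by their coordinates in the basis $(u_i)$. It is finitely generated: it suffices to take the coordinates of $1$, the $g_i$ and the $u_iu_j$, and the traces and norms of the $u_i$.

Let $(O,\mm)$ be the completed local ring of $U$ at $z$. It is reduced, by excellence, and has dimension $10+\dim W$.

\begin{lemma}\label{lem:criterion}
A local homomorphism $\varphi:W[[\tau_1,\ldots,\tau_{10}]]\ra O$ whose image contains the image of $C$ is an isomorphism.
\end{lemma}

\begin{proof}
We first show that $U\ra\Spec C$ is injective on geometric points. Traces and norms determine the semisimplification of $V(E)$ by the Brauer--Nesbitt theorem, hence the point of $M_0$ by Lemma \ref{lem:faithful}. The ratios $|v_1,v_2,v_3,v_4|/\Delta$ lie in $C$, and they determine the point of the blow-up.

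The map is also unramified on $U\cap M^s$. Indeed, along a tangent vector to a fiber on which $C$ is constant, the algebra $Q$ and the map $B\ra Q$ are constant. By the Skolem--Noether theorem, the corresponding deformation of $V(E)$ is trivial. So is that of $E$, by Lemma \ref{lem:faithful}.

Thus $U\ra\Spec C$ is quasi-finite and birational. By Zariski's main theorem, $U$ is open in the spectrum of a finite birational $C$-algebra. Hence $O$ is finite over the completion of $C$ at the image of $z$, and some $f\in C$, which is a non-zero-divisor in $O$, multiplies $O$ into the image of this completion. It follows that $\varphi$ is finite, and then injective by a dimension count. Moreover $fO\subset{\rm Im}\,\varphi$. Since $W[[\tau_1,\ldots,\tau_{10}]]$ is normal, $\varphi$ is surjective.
\end{proof}

\subsection{Local equations}

From now on, $Q$ denotes the base change of the algebra above to $O$, and $Q(z)=Q/\mm Q$. We write $\mm_W$ for the maximal ideal of $W$.

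Let $\mathcal C$ be the category of coherent sheaves on $X$ that are iterated extensions of $F$ and $F'$. They need not be killed by $\mm_W$. This is an abelian category of finite length, and $V$ is an exact faithful functor on it. By \cite[Chapter IV]{Ga}, $V$ identifies $\mathcal C$ with the category of discrete modules of finite length over the pseudocompact $W$-algebra $R=\End(V|_{\mathcal C})$.

Let $\mathfrak j\subset B$ be the annihilator of $V(F)\oplus V(F')$, and let $\widehat B$ be the $\mathfrak j$-adic completion. By Lemma \ref{lem:faithful}, the functor $V$ to $B$-modules separates the simple objects of $\mathcal C$, and is injective on the groups $\Ext^1_{X_\kappa}$ between them. Hence $\widehat B\ra R$ is surjective.

\begin{lemma}\label{lem:factor}
The map $B\ra Q$ extends to a continuous map $\widehat B\ra Q$, which factors through $R$.
\end{lemma}

\begin{proof}
The trace and the norm of an element of $\mathfrak j$ vanish at $z$. By the Cayley--Hamilton theorem, the image of $\mathfrak j$ in $Q(z)$ is a nil ideal, hence nilpotent. This gives the extension.

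Consider a local homomorphism $O\ra O_1$ that does not kill $\Delta$, where $O_1$ is a complete discrete valuation ring with residue field $\kappa$ and uniformizer $t$. Since $O$ is reduced and $\Delta$ is a non-zero-divisor, these homomorphisms detect all the nonzero elements of $O$.

By Langton's theorem \cite[2.B]{HL}, after a finite extension of $O_1$, the map $\Spec O_1\ra M$ comes from a family $E$ of semistable sheaves. The algebra $Q\otimes O_1$ is then the $O_1$-span of the image of $B$ in $\End(V(E))$. Each $E/t^jE$, seen as a sheaf on $X$, belongs to $\mathcal C$. So the kernel of $\widehat B\ra R$ acts as zero on $V(E)$, and it maps to zero in $Q\otimes O_1$. The lemma follows.
\end{proof}

We need only one relation of $R$.

\begin{lemma}\label{lem:relation}
\begin{enumerate}[(i)]
\item If $F=F'$, then $R$ is a quotient of $W\langle\!\langle x_1,\ldots,x_4\rangle\!\rangle$, and it satisfies a relation
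$$\rho=\sum_{i<j}\omega_{ij}[x_i,x_j]+\sum\lambda_{ijuv}\,u[x_i,x_j]v=0.$$
Here $(\omega_{ij})$ is an invertible alternating matrix over $W$, $\lambda_{ijuv}\in W$, and $u,v$ run over pairs of monomials that are not both $1$.
\item If $F\neq F'$, then $R$ is a quotient of the completed path algebra over $W$ of the quiver with two vertices $e,f$, four loops at each vertex, and arrows $x_i=ex_if$ and $y_i=fy_ie$ for $i=1,2$. It satisfies a relation
$$\rho_0+\sum_{i,j}\omega_{ij}x_iy_j+\rho_1=0.$$
Here $(\omega_{ij})$ is invertible, $\rho_0$ is a series in the loops at $e$ that vanishes on commuting variables, and $\rho_1$ is a series of closed paths at $e$, of length at least $3$, passing through $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arrows of the quiver of $R/\mm_WR$ are dual to the groups $\Ext^1_{X_\kappa}$ between the simple objects. By Riemann--Roch, these have dimension $4$ for equal objects and $2$ for distinct ones.

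The quadratic parts of the relations of $R/\mm_WR$ form the annihilator of the kernel of the Yoneda product on $\Ext^1\otimes\Ext^1$. This is standard, see \cite{Lau}: that product is the obstruction to assembling two extensions into an object with a three-step filtration. So there is a relation whose quadratic part is the product
$$\bigoplus_{G\in\{F,F'\}}\Ext^1(G,F)\otimes\Ext^1(F,G)\ra\Ext^2(F,F)=\kappa.$$
By Serre duality, each summand is a perfect pairing. This relation lifts to a relation of $R$.

The Hilbert scheme $X^{[2]}$ is smooth of relative dimension $4$ over $W$, and the tangent space of its special fiber at $F$ is $\Ext^1(F,F)$. The universal ideal sheaf on its formal neighborhood of $F$ therefore gives a homomorphism $R\ra W[[t_1,\ldots,t_4]]$. It sends the four loops at the vertex of $F$ to a coordinate system, and it kills the other arrows. Hence the part of any relation that involves only these loops vanishes on commuting variables. In case (i), this says that every relation lies in the closed ideal generated by the commutators. Both statements follow.
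\end{proof}

\begin{proposition}\label{prop:local}
The ring $O$ is a power series ring in ten variables over $W$. Up to a unit, $\Delta$ is one of the variables if $F\neq F'$, and if $F=F'$ it is the polynomial
\begin{equation}\label{eq:D}
t^2-t_at_bt+t_a^2n_b+t_b^2n_a-4n_an_b
\end{equation}
in five of the variables.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:factor}, we can consider the images in $Q$ of the elements of $R$. They span $Q$ over $O$.

\medskip

\emph{First assume that $F\neq F'$.} The idempotents $e$ and $f$ have rank one where $Q$ is Azumaya. So $eQe=Oe$ and $fQf=Of$, and $eQf$ and $fQe$ are free of rank one. The eight loops map to multiples of $e$ or $f$, with coefficients $s_1,\ldots,s_8\in\mm$.

The module $eQf$ is spanned by $x_1$ and $x_2$, so we may assume that $x_1$ is a generator. After changing the basis $(y_1,y_2)$, we may also assume that $(\omega_{ij})$ is the identity. Let $y$ generate $fQe$, and write
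$$x_2=\xi x_1,\qquad y_j=\eta_jy,\qquad x_1y=\delta e.$$
Then $yx_1=\delta f$, since the two products have the same trace. Also $|e,f,x_1,y|=\pm\delta$, so $\delta$ is a unit multiple of $\Delta$. In particular, $\delta$ is a non-zero-divisor and lies in $\mm$.

The term $\rho_0$ maps to zero. Dividing the relation of Lemma \ref{lem:relation} by $\delta$, we get
\begin{equation}\label{eq:case1}
\eta_1+\xi\eta_2+\psi=0,
\end{equation}
where $\psi$ is a series in $s_i,\delta,\xi,\eta_j$, each term of which is divisible by $\delta$ or by some $s_i$. One of the $\eta_j$ is a unit, so $\eta_2$ is a unit by (\ref{eq:case1}). We can therefore take $y=y_2$, so that $\eta_2=1$.

Subtract constants of $W$ from $\xi$ and $\eta_1$ to bring them into $\mm$. The traces, the norms and the coordinates in the basis $(e,f,x_1,y)$ of all the elements of $R$ are power series in the eleven elements $s_i,\delta,\xi,\eta_1$. The same is then true of the coordinates in the basis $(u_i)$, hence of all the elements of $C$. Equation (\ref{eq:case1}) expresses $\eta_1$ as a power series in the other ten elements, and Lemma \ref{lem:criterion} applies.

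\medskip

\emph{Now assume that $F=F'$.} The algebra $Q(z)$ is local. Its radical $J$ has dimension $3$ and is generated by the $x_i$. Every element of $J$ has square zero, by the Cayley--Hamilton theorem.

Put $\{a,b,c\}=|1,a,b,c|/\Delta$. This is a unimodular alternating trilinear form on $Q/O$. Expand the equation $\tr(\rho c)=0$ by means of (\ref{eq:trace}), and divide it by $\Delta$. For every $c\in Q$, we get
\begin{equation}\label{eq:fc}
f_c:=\sum_{i<j}\omega_{ij}\{x_i,x_j,c\}+\sum\lambda_{ijuv}\{x_i,x_j,vcu\}=0.
\end{equation}

We claim that $J^2\neq0$. Otherwise, the second sum in (\ref{eq:fc}) vanishes at $z$ for all $c\in J$. The nondegenerate bivector $\sum\omega_{ij}x_i\wedge x_j$ is then killed by the surjection $\kappa^4\ra J$. But a bivector killed by the projection along a line is decomposable, a contradiction.

So there are $a,b\in J$ with $ab\neq0$. As $a^2=b^2=0$ and $ba=-ab$, the elements $1,a,b,ab$ are linearly independent, and $Q(z)$ is the exterior algebra on $a$ and $b$. Make a linear change of the $x_i$, and then subtract multiples of $x_1x_2$ from $x_3$ and $x_4$. In this way, we can assume that $x_1$ and $x_2$ generate $Q(z)$, and that $x_3$ and $x_4$ map to zero in it. The relation keeps the same shape.

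Write $a,b$ for the images of $x_1,x_2$ in $Q$. Then $(1,a,b,ab)$ is a basis of $Q$, and we rescale our trilinear form by a unit so that $\{a,b,ab\}=1$. The multiplication table, the trace and the norm of $Q$ are given in this basis by universal polynomials in
$$t_a=\tr(a),\quad t_b=\tr(b),\quad n_a=\nr(a),\quad n_b=\nr(b),\quad t=\tr(ab).$$
Indeed, $a^2=t_aa-n_a$, $b^2=t_bb-n_b$ and $ab+ba=t_ab+t_ba+t-t_at_b$. For $j=3,4$, write
$$x_j=\alpha_j+\beta_ja+\gamma_jb+\delta_jab.$$
We have obtained thirteen elements of $\mm$, and every element of $C$ is a power series in them. The expressions $f_a$, $f_b$ and $f_{ab}$ of (\ref{eq:fc}) are power series over $W$ in thirteen variables that vanish on these elements.

We compute their derivatives at the origin, modulo $\mm_W$, with respect to the $\beta_j,\gamma_j,\delta_j$. For this, we set the other seven variables equal to zero, so that the multiplication is that of the exterior algebra.

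For $c=ab$, we have $vcu=0$ throughout the second sum of (\ref{eq:fc}). Hence
$$f_{ab}=\omega_{12}+\sum_{j=3,4}(\omega_{1j}\gamma_j-\omega_{2j}\beta_j)+\text{quadratic terms}.$$
In particular $\omega_{12}=0$ in $\kappa$. Since $\omega$ is nondegenerate, the $2\times 2$ matrix $(\omega_{ij})$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ is invertible.

For $c=a$ or $c=b$, set also $\beta_j=\gamma_j=0$. In the second sum, $vcu$ is then a multiple of $ab$ that does not depend on the $\delta_j$. As $x_3$ and $x_4$ are multiples of $ab$ too, this sum is constant. Up to constants, we find
$$f_a=\omega_{23}\delta_3+\omega_{24}\delta_4,\qquad f_b=-\omega_{13}\delta_3-\omega_{14}\delta_4.$$

The Jacobian matrix of $(f_a,f_b,f_{ab})$ with respect to $\delta_3$, $\delta_4$ and a suitable one of the $\beta_j,\gamma_j$ is therefore block triangular and invertible. These three variables can be eliminated, and Lemma \ref{lem:criterion} applies to the remaining ten. They include $t_a,t_b,n_a,n_b,t$. Finally, $\Delta$ is a unit multiple of $\tr([a,b]ab)$, which is the polynomial (\ref{eq:D}).
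\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Over any field, the singular locus of the hypersurface (\ref{eq:D}) in $\mathbb A^5$ has dimension at most $2$. Indeed, three of the partial derivatives are $t_b^2-4n_b$, $t_a^2-4n_a$ and $2t-t_at_b$. In characteristic different from $2$, they cut out a surface. In characteristic $2$, they force $t_a=t_b=0$, and then $t=0$. So this hypersurface is normal.

By Proposition \ref{prop:local} and the properness of $\tM_0\ra M_0$, we can shrink $M_0$ so that $\tM_0$ is smooth over $W$, and so that the divisor defined by $I$ is flat with geometrically normal fibers. In particular, $I\mathcal O_{\tM_0}$ is a radical ideal. It is then equal to the inverse image of the ideal of $\Sigma$, which is the radical of $I$. So $\tM_0$ maps to the blow-up along $\Sigma$. This map is finite, because $I\mathcal O_{\tM_0}$ is relatively ample. Hence $\tM_0$ is the part of $\tM$ over $M_0$.

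It remains to treat base change. We have seen that $\tM_0$ commutes with field extensions. If $W$ is a discrete valuation ring, the moduli space of the special fiber of $X$ is finite over the special fiber of $M$, with the same stable locus, and the construction of $I$ is compatible with this map. So the scheme $\tM_0$ built from $X_\kappa$ is finite and birational over $(\tM_0)_\kappa$. The latter is smooth, and the stable locus is dense in it, so the two are isomorphic. These isomorphisms are the identity on the stable locus, and therefore they glue.
\end{proof}

\subsection{Cohomology and line bundles}

We recall what is known over $\C$, from \cite{OG, LS, Ra, PR13, PR14}. The variety $\tM$ is an irreducible holomorphic symplectic tenfold, $\tS$ is irreducible, and $\alpha^{10}=945\,q(\alpha)^5$ for $\alpha\in H^2(\tM,\Z)$. The Mukai homomorphism $\theta$ gives a Hodge isometry
\begin{equation}\label{eq:H2}
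H^2(\tM,\Z)\simeq H^2(X,\Z)\oplus A_2(-1),
\end{equation}
where the second summand is generated by $\tS$ and $\frac12(\theta(1,0,1)+\tS)$. Up to sign, $\theta(1,0,1)$ and $\theta(0,2H,0)$ are the classes of the determinant line bundles attached to $[\mathcal O_X]$ and to $[H]-[H^{-1}]$.

We identify $A_2(-1)$ with $\Z[\zeta]$ endowed with the form $-2\Nm(y)$, where $\zeta$ is a primitive cube root of unity and $\Nm$ is the norm.

\begin{proposition}\label{prop:bundles}
Let $X$ be a $K3$ surface over a field $k$, with a general polarization.
\begin{enumerate}[(i)]
\item The variety $\tM$ is geometrically irreducible of dimension $10$. For $\ell$ invertible in $k$, there is an isomorphism of Galois modules
$$H^2(\tM_{\overline k},\Z_\ell(1))\simeq H^2(X_{\overline k},\Z_\ell(1))\oplus\Z_\ell^2.$$
\item Let $H$ be a line bundle on $X$ with $H^2=2d$. Assume that $e=dx^2-\Nm(y)$ is positive, for some $x\in\Z$ and $y\in\Z[\zeta]$. Then $\tM_{\overline k}$ carries a big line bundle $L$ with $q(L)=2e$, such that $L^{\otimes2}$ is defined over $k$.
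\end{enumerate}
\end{proposition}

\begin{proof}
In characteristic zero, the facts recalled above hold over $\overline k$ by the Lefschetz principle. In positive characteristic, lift $X_{\overline k}$, its polarization and $H$ by Proposition \ref{prop:lift}. The polarization is general on the generic fiber. By Theorem \ref{thm:smooth}, $\tM_{\overline k}$ and $\tS_{\overline k}$ are flat specializations of connected projective varieties. They are thus connected, and irreducible since they are normal. By smooth and proper base change, (\ref{eq:H2}) holds with $\Z_\ell(1)$-coefficients.

The determinant line bundles of $[\mathcal O_X]$ and $[H]-[H^{-1}]$ are defined on $M^s$ over $k$, compatibly with base change. They extend to the smooth variety $\tM$, uniquely up to multiples of $\tS$. In particular, the Galois group acts trivially on the second summand of (\ref{eq:H2}). It preserves $q$, because the cup product determines $q$ up to a scalar and $q(\tS)=-6$. So it preserves the first summand.

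On $H^2(X)$, and after restriction to $M^s$, the map $\theta$ is induced by a rational multiple of the cycle ${\rm ch}_2(R\mathcal Hom(\mathcal U,\mathcal U))$ on $M^s\times X$, where $\mathcal U$ is the twisted universal sheaf. This cycle is defined over $k$ and is compatible with base change. Its extensions to $\tM\times X$ differ by cycles on $\tS\times X$, which send $H^2(X)$ into the line spanned by $\tS$. So $\theta$ is Galois-equivariant modulo this line, and hence Galois-equivariant. This proves (i).

For (ii), consider the class $(xH,y)$ in (\ref{eq:H2}), on the geometric generic fiber in the case of a lift. It has square $2e>0$, so it is big up to sign \cite[Corollary 3.10]{Hu}. After a finite extension of the valuation ring, the corresponding line bundle extends to the smooth total space. Its specialization $L$ has the same top self-intersection, and is big by semicontinuity. Finally, $L^{\otimes2}$ is an integral combination of $\tS$ and of the two determinant line bundles, so it is defined over $k$.
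\end{proof}

\section{Zarhin's trick in all degrees}

\subsection{Vectors of small square}

\begin{lemma}\label{lem:genus}
An even indefinite lattice of the form $\Lambda=\Lambda_0\oplus A_2(-1)$ is unique in its genus.
\end{lemma}

\begin{proof}
Let $p\neq3$. Every unit of $\Z_p$ is a norm from $\Z_p\otimes\Z[\zeta]$, and a vector of $A_2(-1)\otimes\Z_p$ whose norm is a unit defines a reflection of $\Lambda\otimes\Z_p$. So the spinor norms of $SO(\Lambda\otimes\Z_p)$ contain $\Z_p^\times$. At $p=3$, they contain the squares, and $\Z_3^\times$ is generated modulo squares by $-1$. The id\`ele group of $\Q$ is therefore generated by $\Q^\times$, $\R^\times$ and the local spinor norms. Hence the genus consists of one spinor genus \cite[102:7]{OM}. As $\Lambda$ is indefinite of rank at least $3$, Eichler's theorem \cite[104:5]{OM} shows that it consists of one class.
\end{proof}

We use the following description of local norms from $\Z_p\otimes\Z[\zeta]$. For $p\neq3$, all units are norms. For $p\equiv2\pmod 3$, a nonzero element is a norm if and only if its valuation is even. For $p=3$ and a unit $u$, the element $3^ju$ is a norm if and only if $u\equiv1\pmod 3$.

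\begin{proposition}\label{prop:represent}
Let $d$ be a positive integer. The form $dx^2-\Nm(y)$ on $\Z\oplus\Z[\zeta]$ represents
\begin{enumerate}[(i)]
\item $1$ if $3\nmid d$, and one of $1$ and $3$ if $9\nmid d$;
\item one of $2$ and $6$ if $4\nmid d$;
\item every prime number $e\equiv2\pmod3$ that does not divide $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
An integer represented over $\R$ and over every $\Z_p$ is represented by some lattice in the genus \cite[102:5]{OM}. By Lemma \ref{lem:genus}, to represent $e$ it thus suffices to find, for each $p$, an $x\in\Z_p$ such that $dx^2-e$ is a local norm. If $-e$ is a local norm at $p$, we take $x=0$.

For $e=1$, this leaves $p=3$. If $d\equiv1\pmod3$, we can solve $dx^2=1$. If $d\equiv2\pmod3$, we take $x=1$. If $3$ divides $d$ exactly once, we represent $1$ by $(d/3)x^2-\Nm(y)$ and multiply by $3=\Nm(\sqrt{-3})$. This proves (i).

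For $e=2$ or $6$, only $p=2$ is left, and we take $x=1$. If $d$ is odd, then $d-2$ is a unit. If $d\equiv6\pmod8$, then $d-2$ has valuation $2$. If $d\equiv2\pmod8$, then $d-6$ has valuation $2$. This proves (ii).

In case (iii), only $p=e$ is left, and $d-e$ is a unit there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}, except for optimality]
Combine Propositions \ref{prop:bundles} and \ref{prop:represent}. By the prime number theorem in arithmetic progressions, the least prime congruent to $2$ modulo $3$ that does not divide $d$ is $O(\log 2d)$.
\end{proof}

\subsection{Lowering the degree at one prime}

The following construction goes back to Mukai \cite{Mu87}.

\begin{proposition}\label{prop:isogeny}
Let $X$ be a $K3$ surface over $k$ with $\Pic(X)=\Pic(X_{\overline k})$. Let $H$ be a primitive polarization of degree $2d$, and write $d=m^2d'$ with positive integers $m$ and $d'$. There is a $K3$ surface $Y$ over $k$, which is a moduli space of stable sheaves on $X$, such that:
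\begin{enumerate}[(i)]
\item $Y_{\overline k}$ has a line bundle of self-intersection $2d'$;
\item for $\ell$ invertible in $k$, there are Galois-equivariant maps
$$H^2(X_{\overline k},\Z_\ell(1))\xrightarrow{\ i\ }H^2(Y_{\overline k},\Z_\ell(1))\xrightarrow{\ j\ }H^2(X_{\overline k},\Z_\ell(1))$$
with $j\circ i=m^2$. If $k=\C$, the same holds for the integral Hodge structures.
\end{enumerate}
\end{proposition}

\begin{proof}
The Mukai vector $v=(m,H,md')$ is primitive and isotropic. Choose a polarization $A$ outside the locally finite family of walls for $v$; see \cite[4.C]{HL} and \cite{La}. Since $H$ is primitive, every $A$-semistable sheaf with Mukai vector $v$ is stable. Let $Y$ be the moduli space.

Over $\C$, Mukai \cite{Mu87} shows that $Y$ is a $K3$ surface, and that a quasi-universal family induces a Hodge isometry
$$v^\perp/\Z v\simeq H^2(Y,\Z).$$
In positive characteristic, lift $(X_{\overline k},A,H)$ by Proposition \ref{prop:lift}. The relative moduli space is projective. Its strictly semistable locus is closed and misses the special fiber, so it is empty, and the moduli space is smooth. Hence $Y$ is a $K3$ surface in this case too, and the isometry holds with $\Z_\ell(1)$-coefficients. It is Galois-equivariant, as in \cite[Theorem 2.4 and Section 4.1]{Ch}.

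The algebraic class $(1,0,-d')$ lies in $v^\perp$ and has square $2d'$. It gives a line bundle in characteristic zero, and (i) follows by specialization. For (ii), put
$$i(\alpha)=(0,m\alpha,\alpha.H),\qquad j(r,\alpha,s)=m\alpha-rH.$$
Then $i$ takes values in $v^\perp$, $j$ kills $v$, and $j\circ i=m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:extension}, we may assume that $\Pic(X)=\Pic(X_{\overline k})$. Choose a primitive polarization, of degree $2d$. Write
$$d=m_1^2d_1=m_2^2d_2,$$
where $m_1$ is a power of $3$ and $9\nmid d_1$, while $m_2$ is a power of $2$ and $4\nmid d_2$. Let $Y_1$ and $Y_2$ be the surfaces of Proposition \ref{prop:isogeny}.

After two more applications of Lemma \ref{lem:extension}, each $Y_i$ has a general polarization, and a line bundle of self-intersection $2d_i$, defined over $k$. Propositions \ref{prop:bundles} and \ref{prop:represent} then give (i).

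Choose integers $a_1,a_2$ with $a_1m_1^2+a_2m_2^2=1$. The map
$$(i_1,i_2):H^2(X)\ra H^2(Y_1)\oplus H^2(Y_2)$$
has the retraction $a_1j_1+a_2j_2$. By (\ref{eq:H2}) and Proposition \ref{prop:bundles}, $H^2(Y_i)$ is a direct summand of $H^2(\tM(Y_i))$. The latter is a direct summand of $H^2(Z)$, by pulling back along the projection and restricting to a fiber. Over a general field, this restriction does not depend on the geometric point that defines the fiber, so it is Galois-equivariant. This proves (ii).
\end{proof}

\begin{remark}\normalfont
Over $\C$, the pair $(\tM(Y_1),\tM(Y_2))$ determines $X$ up to finitely many possibilities. Indeed, $\alpha\mapsto(0,\alpha,0)$ embeds $T(X)$ isometrically in $T(Y_i)=T(\tM(Y_i))$, with an index $\nu_i$ that divides a power of $m_i$. We have $\nu_1^2\det T(Y_1)=\nu_2^2\det T(Y_2)$, and $\nu_1$ is prime to $\nu_2$. So $\nu_1$ is bounded, which leaves finitely many possibilities for $T(X)$, and hence for $X$ by \cite{BM}.
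\end{remark}

\subsection{Polarizations}

We now work over $\C$. By \cite{Mo, MO}, the wall divisors of a variety of O'Grady's ten-dimensional type have square at least $-24$. Moreover, every chamber that they cut out in the positive cone is the image of the K\"ahler cone of a birational model under a Hodge isometry. We use this in the following form.

\begin{quote}
$(\ast)$ Let $L\in NS(\tM)$ satisfy $q(L)>0$. If $L$ is not orthogonal to any $\delta\in NS(\tM)$ with $-24\leq q(\delta)<0$, then $\tM$ is birational to an irreducible holomorphic symplectic variety with an ample class of square $q(L)$.
\end{quote}

\begin{lemma}\label{lem:siegel}
Fix $n\geq2$. If $K$ is a positive definite integral lattice of rank $n$ whose determinant $D$ is large enough, then some lattice in the genus of $K$ has minimum greater than $24$.
\end{lemma}

\begin{proof}
Let $n=2$. We may assume that the form is the product of a primitive binary form by an integer at most $24$. The number of reduced forms of given discriminant with minimum at most $24$ is bounded. By Siegel's lower bound for class numbers \cite{Si2} and genus theory, the number of classes in the genus tends to infinity with $D$. This settles the case $n=2$.

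Let $n\geq3$, and fix $a\leq24$. By Siegel's formula \cite{Si1}, the weighted average over the genus of the number of vectors of square $a$ is
$$c_n\,a^{n/2-1}D^{-1/2}\prod_p\alpha_p,$$
where $\alpha_p$ is the local density. We bound the factors.
\begin{itemize}
\item Let $p\mid2a$, and let $\nu$ be the valuation of $2a$. At a solution, the gradient of the form has valuation at most $\nu$. So $\alpha_p\leq p^{2\nu+1}$ by Hensel's lemma.
\item If $p\nmid2a$, there are at most $2p^{n-1}$ solutions modulo $p$, and they are all smooth. So $\alpha_p\leq2$.
\item If $p\nmid2aD$, then $\alpha_p=1+O(p^{-2})$ for $n\geq4$. For $n=3$, we have $\alpha_p=1+\chi(p)/p$, where $\chi=\left(\frac{-4aD}{\cdot}\right)$ is a nonprincipal character modulo $4aD$. Recall that $L(1,\chi)=O(\log 4aD)$.
\end{itemize}
Thus $\prod\alpha_p=O(D^{1/4})$. For large $D$, the average number of nonzero vectors of square at most $24$ is less than $1$.
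\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ample}]
Let $Y=Y_i$ and $L=L_i$. By (\ref{eq:H2}), the N\'eron--Severi lattice of $\tM(Y)$ is $\Lambda=NS(Y)\oplus A_2(-1)$. The lattice $K=L^\perp\subset\Lambda$ is negative definite, of rank between $2$ and $21$, and $|\det K|\geq|\det\Lambda|/12$.

There are finitely many lattices of bounded rank and determinant. By Lemma \ref{lem:siegel}, if $NS(Y)$ lies outside a finite set $\mathcal E$, the genus of $K$ contains a lattice $K'$ with no nonzero vector of square at least $-24$.

We can realize $K'$ in $K\otimes\Q$, with $K'\otimes\Z_p=\sigma_p(K\otimes\Z_p)$ for isometries $\sigma_p$, almost all trivial. Extend $\sigma_p$ so that it fixes $L$, and define $\Lambda'\subset\Lambda\otimes\Q$ by $\Lambda'\otimes\Z_p=\sigma_p(\Lambda\otimes\Z_p)$. Then $\Lambda'$ is in the genus of $\Lambda$ and contains $L$, whose orthogonal complement in $\Lambda'$ is $K'$. By Lemma \ref{lem:genus}, $\Lambda'\simeq\Lambda$. So $\Lambda$ has a vector of square $q(L)$ to which $(\ast)$ applies.

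For each of the finitely many lattices $\Lambda$ coming from $\mathcal E$, the hyperplanes $\delta^\perp$ with $-24\leq q(\delta)<0$ are locally finite in the positive cone. Choose a positive vector of $\Lambda$ outside them, and apply $(\ast)$ again. We take for $c'$ the maximum of $12$ and of the squares of these vectors.
\end{proof}

\section{Optimality}

In this section, the base field is $\C$.

\subsection{The growth of the degree for a single tenfold}

\begin{proof}[End of the proof of Theorem \ref{thm:single}]
Let $n\geq3$ and $d={\rm lcm}(1,\ldots,n)^2$, so that $\log d=O(n)$. Let $X$ have Picard group $\Z H$, with $H^2=2d$. By (\ref{eq:H2}), it suffices to show that $dx^2-\Nm(y)$ represents no integer $e$ with $1\leq e\leq n$.

The number $-e$ is not a norm from $\Q(\zeta)$ at the real place. By Hilbert reciprocity, it is not a local norm at some prime $p$, which must divide $3e$. Since $p$ divides $d/e$, the unit $1-(d/e)x^2$ is a local norm at $p$. Hence $dx^2-e=-e(1-(d/e)x^2)$ is not a norm.
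\end{proof}

\subsection{Obstructions coming from the second Betti number}

Let $X$ be very general of degree $2d$. The Hodge structure $T(X)$ has endomorphism ring $\Z$, and
$$T(X)=\Gamma\oplus\Z t,\qquad\Gamma=U^2\oplus E_8(-1)^2,\qquad t^2=-2d,$$
where $U$ is the hyperbolic plane. The lattice $\Gamma$ has rank $20$ and determinant $1$.

By \cite[Lemma 3.5]{Ch}, the pairs $(M,L)$ in the definition of $\mathcal B$ fall into finitely many deformation types. So the lattices $\Lambda=L^\perp\subset H^2(M,\Z)$ belong to a finite set. They have signature $(2,b_2(M)-3)$ and contain $T(M)$.

The Hodge structure $T(M)_\Q$ is irreducible, so a nonzero morphism $T(X)\ra T(M)$ is an isomorphism over $\Q$. It multiplies the quadratic form by a positive rational number $\lambda$, since $\End(T(X))=\Z$. This number is an integer, because $\Gamma$ contains $U$.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
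(i) Assume that $T(X)$ is a direct summand of $T(M)$, with $b_2(M)\leq24$. Then $T(X)\simeq T(M)$, so $\Gamma(\lambda)\oplus\Z t$ is a primitive sublattice of $\Lambda$, which has rank at most $23$.

Extend a basis of $\Gamma(\lambda)$ to a basis of $\Lambda$. Expanding the Gram determinant shows that $\lambda^{17}$ divides $\det\Lambda$, so $\lambda$ is bounded. The orthogonal complement $K$ of $\Gamma(\lambda)$ is then negative definite, of rank at most $3$ and of bounded determinant. So it belongs to a finite set that does not depend on $d$. It contains the primitive vector $t$, of square $-2d\lambda$.

A definite form of rank at most $3$ is anisotropic over some $\Q_p$. This follows from Hilbert reciprocity in rank $3$, and from the existence of an inert prime in rank $2$. By compactness, the squares of the primitive vectors of $K$ have bounded $p$-adic valuation. So there is a prime power $N_K$ that cannot divide $d$. The product $N$ of the $N_K$ has the required property.

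\medskip

(ii) Let $D$ be the product of the numbers $|\det\Lambda|$ over our finite set of lattices. The integers with no prime factor congruent to $-1$ modulo $4D$ have density zero, by Dirichlet's theorem. So assume that such a prime $p$ divides $d$, and that $T(X)$ is a direct summand of $\bigoplus T(M_i)$.

The identity of $T(X)$ is a sum of compositions $T(X)\ra T(M_i)\ra T(X)$. Each of them is an integer, so one of them is prime to $p$. For the corresponding $M$, the map $T(X)\otimes\Z_p\ra T(M)\otimes\Z_p$ is an isomorphism.

The lattice $\Lambda\otimes\Z_p$ is unimodular, of rank $21$ or $22$. The determinant argument of (i) shows that $\lambda$ is a $p$-adic unit. Hence
$$\Lambda\otimes\Z_p=(\Gamma(\lambda)\otimes\Z_p)\oplus K,$$
where $K$ is unimodular of rank $1$ or $2$, and $\det K=\det\Lambda$ modulo squares. The vector $t$ is primitive in $K$ and isotropic modulo $p$. This is impossible in rank $1$. In rank $2$, it forces $-\det\Lambda$ to be a square modulo $p$. But $\Lambda$ then has signature $(2,20)$, so $\det\Lambda>0$. As $p\equiv-1\pmod{4\det\Lambda}$, quadratic reciprocity gives $\left(\frac{-\det\Lambda}{p}\right)=-1$, a contradiction.

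\medskip

(iii) By (\ref{eq:H2}), $T(\tM(Y_i))=T(Y_i)$. As in (ii), for one surface $Y=Y_i$, there is a morphism $T(X)\ra T(Y)$ that is an isomorphism over $\Z_3$. The surface $Y$ has Picard number one; let $2d'$ be its degree.

The multiplier $\lambda$ is a $3$-adic unit, because neither form is divisible by $3$. Comparing determinants, we see that $9$ divides $d'$. Since $T(X)_\Q$ and $T(Y)_\Q$ are isometric, $d'/10$ is a rational square. We show that $d'x^2-e$ is not a norm, for $x\in\Z$ and $1\leq e\leq5$.
\begin{itemize}
\item For $e=1,3,4$, the number $-e$ is not a local norm at $3$, while $1-(d'/e)x^2$ is one.
\item For $e=2$, we have $d'x^2-2=2(5s^2-1)$ with $s\in\Q$. This has odd $2$-adic valuation.
\item For $e=5$, we have $d'x^2-5=5(2s^2-1)$ with $s\in\Q$. This has odd $5$-adic valuation.
\end{itemize}
So $NS(\tM(Y))=\langle2d'\rangle\oplus A_2(-1)$ has no vector $L$ with $0<q(L)<12$.
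\end{proof}

\end{document}
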